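\documentclass[11pt,reqno]{amsart}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant metrics in the normal direction]{A short proof of the asymptotics of invariant metrics in the normal direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wold's two-term expansion of the Carath\'eodory and Kobayashi metrics along the normal at a strictly pseudoconvex boundary point. It uses Taylor's formula, one additive Cousin problem, two rational functions of one variable and the Schwarz lemma.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the statements; definitions and earlier work are collected in Section 2. Let $\Omega\subset\mathbb C^n$, $n\geq 1$, be a domain with a defining function $\rho$ near a point $p\in b\Omega$. Let $\nu$ be the outward unit normal at $p$, let $H_\rho(p)$ be the real Hessian of $\rho$, regarded as a quadratic form, and put
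\begin{equation}
p_\delta=p-\delta\nu,\qquad L_p=p+\mathbb C\nu,\qquad \kappa_p=\frac{H_\rho(p)(i\nu)}{|\nabla\rho(p)|}.
\end{equation}
Thus $\kappa_p$ is the signed curvature at $p$ of the boundary of the slice $\Omega\cap L_p$. Our purpose is to give a simple proof of the following theorem of Wold \cite[Theorem 1.1]{Wold}.

\begin{theorem}\label{main}
Suppose that $\Omega\subset\mathbb C^n$ is a bounded domain whose closure is a Stein compact, and that $b\Omega$ is $C^4$-smooth near $p$ and strictly pseudoconvex at $p$. If $F$ is the Carath\'eodory or the Kobayashi metric, then
\begin{equation}\label{expansion}
F_\Omega(p_\delta,\nu)=\frac{1}{2\delta}+\frac{\kappa_p}{4}+O(\delta)\qquad\text{as }\delta\to0^+.
\end{equation}
\end{theorem}

In \cite{Wold} this is deduced from a localisation theorem, which here comes out of the same chain of inequalities. For $\lambda>0$ let $\Omega_\lambda$ be the component of the planar set $\{Z\in\Omega\cap L_p:|Z-p|<\lambda\}$ that contains $p_\delta$ for all small $\delta$.

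\begin{theorem}[{\cite[Theorem 1.2]{Wold}}]\label{localise}
Under the same hypotheses, for each $\lambda>0$,
\begin{equation}
F_{\Omega_\lambda}(p_\delta,\nu)-F_\Omega(p_\delta,\nu)=O(\delta).
\end{equation}
\end{theorem}

The difficult half of Theorem \ref{main} is the lower bound. We obtain it from a single holomorphic function on $\Omega$ with positive real part, which has a pole at $p$ and takes the value $1/\delta-\kappa_p/2+O(\delta)$ at $p_\delta$.

\begin{remark}
Smoothness is used only through Taylor's formula of order three at $p$, with a remainder of order four. Hence both theorems hold if $b\Omega$ is merely $C^{3,1}$ near $p$. They also hold for every invariant metric, since such a metric lies between the two named above.
\end{remark}

\section{Definitions}

Let $\triangle$ be the unit disk and $\mathbb H=\{\zeta\in\mathbb C:\re\zeta>0\}$. The Carath\'eodory and Kobayashi metrics are
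\begin{align*}
C_\Omega(Z,\xi)&=\sup\{|df_Z(\xi)|: f\in\mathcal O(\Omega,\triangle),\ f(Z)=0\},\\
K_\Omega(Z,\xi)&=\inf\{|\alpha|: f\in\mathcal O(\triangle,\Omega),\ f(0)=Z,\ \alpha f'(0)=\xi\}.
\end{align*}
Holomorphic maps do not increase them. By the Schwarz lemma, $C_\Omega\leq K_\Omega$ and
\begin{equation}\label{halfplane}
C_{\mathbb H}(\zeta,\xi)=K_{\mathbb H}(\zeta,\xi)=\frac{|\xi|}{2\re\zeta}.
\end{equation}

A compact set is a \emph{Stein compact} if it has a basis of Stein open neighbourhoods. The only fact about Stein sets that we need is the solvability of the additive Cousin problem for a cover by two sets, see \cite[Theorem 5.5.1]{Hormander}.

\begin{theorem}\label{cousin}
Let $V_1,V_2\subset\mathbb C^n$ be open sets whose union is Stein. Then every holomorphic function on $V_1\cap V_2$ can be written as $G-u$ with $u\in\mathcal O(V_1)$ and $G\in\mathcal O(V_2)$.
\end{theorem}

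The leading term in \eqref{expansion} is due to Graham \cite{Graham}, and error estimates were given by Ma \cite{Ma} and Fu \cite{Fu}. In the plane the curvature term was obtained by Nikolov, Trybu\l a and Andreev \cite{NTA}. Wold's proof of Theorem \ref{main} brings the boundary to a normal form of order four, and then embeds $\Omega$ in the product of a planar domain and $\mathbb C^{n-1}$. The embedding is built with Anders\'en--Lempert theory, the exposing technique of \cite{DFW} and Forstneri\v c's splitting theorem \cite{Forstneric}. Later Nikolov \cite{Nikolov} compared $C_\Omega$ with $K_{\Omega\cap U}$, for a small neighbourhood $U$ of $p$, with relative error $O(\delta^2)$ in all directions. His proof uses Forn\ae ss's embedding theorem \cite{Fornaess} and Lempert's theory of complex geodesics, and the comparison does not by itself identify the second term.

We keep Wold's plan of placing $\Omega$ between a disk in the normal line and a planar target, but we need no embedding and no normal form. Up to M\"obius maps, the two model domains in Lemma \ref{maps} are those used in \cite[proof of Proposition 1]{NTA}. Solving a Cousin or $\overline\partial$-problem for the reciprocal of a local support function is the classical way to construct peak functions, see \cite{Rossi,Graham,HakimSibony}. There one adds a large constant to make the real part positive, which would destroy the curvature term. Our modification is to subtract a Taylor polynomial and then compose with a rational function of the form $\zeta+O(1/|\zeta|)$ at infinity.

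\section{Invariant metrics on planar domains}

Both bounds in Theorem \ref{main} will come from pulling back the metric \eqref{halfplane} by a function of the following kind.

\begin{definition}
Let $\kappa\in\mathbb R$. A function $f$, meromorphic near $0\in\mathbb C$, is \emph{of type $\kappa$} if
\[
f(z)=\frac1z-\frac\kappa2+O(|z|).
\]
\end{definition}

For example, if $g(z)=z+\frac\kappa2z^2+O(|z|^3)$ is holomorphic, then $1/g$ is of type $\kappa$. Adding a holomorphic function that vanishes at $0$ does not change the type.

\begin{lemma}\label{pullback}
If $f$ is of type $\kappa$, then, as $\delta\to0^+$,
\[
\frac{|f'(\delta)|}{2\re f(\delta)}=\frac1{2\delta}+\frac\kappa4+O(\delta).
\]
\end{lemma}

\begin{proof}
Since $f(z)-1/z$ is holomorphic at $0$, we have $f'(\delta)=-\delta^{-2}+O(1)$. So the quotient equals
\[
\frac1{2\delta}\cdot\frac{1+O(\delta^2)}{1-\frac\kappa2\delta+O(\delta^2)}=\frac1{2\delta}\Bigl(1+\frac\kappa2\delta+O(\delta^2)\Bigr).\qedhere
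\]
\end{proof}

\begin{lemma}\label{maps}
Let $r,R>0$, and put
\[
S(\zeta)=\frac1\zeta-\frac{\zeta}{r^2},\qquad T(\zeta)=\zeta+\frac{9R^2}{\zeta+2R}.
\]
Then $S$ maps $\mathbb H\cap r\triangle$ biholomorphically onto $\mathbb H$, and $T$ maps $\mathbb H\cup R\triangle$ holomorphically into $\mathbb H$.
\end{lemma}

\begin{proof}
The Joukowski map $S$ satisfies $\re S(\zeta)=(|\zeta|^{-2}-r^{-2})\re\zeta$, so it sends $\mathbb H\cap r\triangle$ into $\mathbb H$. For $s\in\mathbb H$, the two solutions of $S(\zeta)=s$ have product $-r^2$, and neither has modulus $r$. Hence exactly one of them lies in $r\triangle$, and it has positive real part.

On $\mathbb H$ both terms of $T$ have positive real part. If $|\zeta|<R$, then $\re(\zeta+2R)>R$ and $|\zeta+2R|<3R$, so $\re T(\zeta)>-R+9R^2\cdot R/(3R)^2=0$.
\end{proof}

\section{Several complex variables}

From now on $\Omega$ and $p$ are as in Theorem \ref{main}, and $\kappa=\kappa_p$. We write points as $Z=(z,w)\in\mathbb C\times\mathbb C^{n-1}$ with $z=x+iy$; if $n=1$, the terms containing $w$ are absent. After a translation and a unitary map, $p=0$ and $\nu=(-1,0)$, so that $p_\delta=(\delta,0)$. Near the origin,
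\begin{equation}
\Omega=\{x>\varphi(y,w)\},\qquad \varphi(0)=0,\quad d\varphi(0)=0,\quad \varphi_{yy}(0)=\kappa,
\end{equation}
with $\varphi$ of class $C^4$.

In subsection \ref{ss1} we deduce the main results from two constructions. The first, in subsection \ref{ss2}, is local and produces two polynomials. The second, in subsection \ref{ss3}, turns the reciprocal of one of them into a map $\Omega\to\mathbb H$.

\subsection{Proof of Theorems \ref{main} and \ref{localise}}\label{ss1}

Fix $\lambda>0$. Lemma \ref{local} below gives a polynomial $g(z)=h_-(z,0)=z+\frac\kappa2z^2+O(|z|^3)$ such that $(z,0)\in\Omega$ whenever $z$ is small and $\re g(z)>0$. For small $r>0$, it maps a small neighbourhood $U$ of $0$ biholomorphically onto $r\triangle$. The domain $D=\{z\in U:\re g(z)>0\}$ then contains all small $\delta>0$, and $D\times\{0\}\subset\Omega_\lambda$. The function
\[
f_-=S\circ g=\frac1g-\frac g{r^2}
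\]
is of type $\kappa$, and by Lemma \ref{maps} it maps $D$ biholomorphically onto $\mathbb H$.

Theorem \ref{global} below gives a holomorphic map $\Phi:\Omega\to\mathbb H$ such that $\Phi(z,0)$ agrees near the origin with a function $f_+$ of type $\kappa$. By \eqref{halfplane} and the decreasing property,
\[
\frac{|f_+'(\delta)|}{2\re f_+(\delta)}\leq F_\Omega(p_\delta,\nu)\leq F_{\Omega_\lambda}(p_\delta,\nu)\leq F_D(\delta,1)=\frac{|f_-'(\delta)|}{2\re f_-(\delta)}
\]
for small $\delta>0$. By Lemma \ref{pullback}, both ends equal $\frac1{2\delta}+\frac\kappa4+O(\delta)$. \qed

\subsection{Local support functions}\label{ss2}

We add one cubic and one quartic term to a Levi polynomial.

\begin{lemma}\label{local}
There are a ball $B$ centred at $0$, a constant $c>0$ and holomorphic polynomials $h_+,h_-$ with $h_\pm(z,0)=z+\frac\kappa2z^2+O(|z|^3)$, such that
\begin{itemize}
\item[(i)] $\re h_+(Z)\geq c|Z|^4$ for $Z\in\overline\Omega\cap\overline B$, and
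\item[(ii)] $\re h_-(z,0)\leq0$ for $(z,0)\in B\setminus\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
All estimates are for points near the origin. Put $E=y^4+y^2|w|+|w|^3$, and note that $|y||w|^2\leq E$. So every cubic monomial in $(y,w,\overline w)$ other than $y^3$ is $O(E)$, and Taylor's formula gives
\begin{equation}\label{taylor}
\varphi(y,w)=\tfrac\kappa2y^2+by^3+y\re\ell(w)+\re Q(w)+\mathcal L(w)+O(E).
\end{equation}
Here $b$ is real, $\ell$ is complex linear, $Q$ is a holomorphic quadratic form, and $\mathcal L$ is the Levi form. By strict pseudoconvexity, $\mathcal L(w)\geq2a|w|^2$ for some $a>0$. Define
\[
P(z,w)=z+\tfrac\kappa2z^2-ibz^3+iz\ell(w)-Q(w).
\]
Taking real parts and using \eqref{taylor}, we get
\[
\re P=x-\varphi(y,w)+\mathcal L(w)+\bigl(\tfrac\kappa2+3by\bigr)x^2-x\im\ell(w)+O(E).
\]

Consider first points of $b\Omega$. There $x=\varphi(y,w)=O(y^2+|w|^2)$, so $x^2$ and $|x||w|$ are $O(E)$, and therefore $\re P=\mathcal L(w)+O(E)$. Since $y^2|w|\leq\epsilon|w|^2+y^4/\epsilon$ for every $\epsilon>0$, there is a constant $A>0$ such that
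\[
|\re P-\mathcal L(w)|\leq a|w|^2+Ay^4\qquad\text{on }b\Omega.
\]
On $b\Omega$ we also have $\re z^4=y^4+x^2(x^2-6y^2)=y^4+o(y^4+|w|^2)$. Hence the polynomials
\[
h_\pm=P\pm(A+1)z^4
\]
satisfy, for some $c_0>0$,
\begin{equation}\label{boundary}
\re h_+\geq c_0(y^4+|w|^2)\ \text{ on }b\Omega,\qquad \re h_-\leq0\ \text{ on }b\Omega\cap\{w=0\}.
\end{equation}

An arbitrary point $Z$ is reached from the boundary point $(\varphi(y,w)+iy,w)$ by moving $t=x-\varphi(y,w)$ in the $x$-direction, and $\partial_x\re h_\pm\geq\frac12$ along the way. If $Z\notin\Omega$ then $t\leq0$, so \eqref{boundary} gives (ii). If $Z\in\overline\Omega$ then $t\geq0$, so
\[
\re h_+(Z)\geq\tfrac12t+c_0(y^4+|w|^2).
\]
This gives (i), because $|Z|=O(t+|y|+|w|)$.
\end{proof}

\subsection{Mapping to a half-plane with control of the pole}\label{ss3}

This is the only step that uses the global hypotheses on $\Omega$.

\begin{theorem}\label{global}
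There are a holomorphic map $\Phi:\Omega\to\mathbb H$ and a function $f_+$ of type $\kappa$ such that $\Phi(z,0)=f_+(z)$ for all $(z,0)\in\Omega$ near the origin.
\end{theorem}

\begin{proof}
Take $h=h_+$ and $B$ from Lemma \ref{local}. By (i), the compact set $X=\{h=0\}\cap\overline B$ meets $\overline\Omega$ only at the origin. So $\overline\Omega$ has a Stein open neighbourhood $V$ disjoint from $X\cap bB$. Then $V$ is the union of the open sets $V_1=V\cap B$ and $V_2=V\setminus X$, and $h$ has no zeros in $V_1\cap V_2$. Note that $0\in V_1$ and $\overline\Omega\setminus\{0\}\subset V_2$. By Theorem \ref{cousin} there are $u\in\mathcal O(V_1)$ and $G\in\mathcal O(V_2)$ with
\[
G=\frac1h+u\qquad\text{on }V_1\cap V_2.
\]
Subtracting the second order Taylor polynomial of $u$ at $0$ from both $u$ and $G$, we arrange that $u=O(|Z|^3)$.

Since $h=O(|Z|)$, it follows from (i) that, for some $c'>0$,
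\[
\re G=\frac{\re h}{|h|^2}+\re u\geq c'|Z|^2-O(|Z|^3)>0
\]
on $\Omega\cap B'$, where $B'\subset B$ is a sufficiently small open ball centred at $0$. On the compact set $\overline\Omega\setminus B'\subset V_2$ we have $|G|<R$ for some $R$. Thus $G(\Omega)\subset\mathbb H\cup R\triangle$, and by Lemma \ref{maps} the function
\[
\Phi=T\circ G=G+\frac{9R^2}{G+2R}
\]
maps $\Omega$ into $\mathbb H$.

Finally, $G(z,0)=1/h(z,0)+u(z,0)$ is of type $\kappa$. As it has a pole at $0$, the function $9R^2/(G(z,0)+2R)$ extends holomorphically across $0$ and vanishes there. So $f_+(z)=T(G(z,0))$ is of type $\kappa$ as well.
\end{proof}

\end{document}
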